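\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\rHC}{\overline{HC}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
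\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Gorenstein fixed subrings of quantum Weyl algebras]
{The Gorenstein property for fixed subrings of $(-1)$-quantum Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, we determine all finite groups $G$ of automorphisms
of the $(-1)$-quantum Weyl algebra $W_n$ for which $W_n^G$ is filtered
Artin-Schelter Gorenstein, in terms of the action on the abelianization.
This settles the case of odd $n$, left open by Ceken, Palmieri, Wang and
Zhang. The action is not assumed to preserve a filtration. For affine
actions we also determine when the fixed subring has finite injective
dimension and when it is regular.
\end{abstract}

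\subjclass[2020]{Primary 16W22, 16E65}
\keywords{quantum Weyl algebra, fixed subring, Artin-Schelter Gorenstein
property, cyclic homology, half-spin representation}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero and let $n\geq 3$. The
\emph{$(-1)$-quantum Weyl algebra} is
\[
W_n=k\langle x_1,\dots,x_n\rangle/(x_ix_j+x_jx_i-1 : i\neq j).
\]
Its largest commutative quotient is $E=k[x]/(2x^2-1)$, with every $x_i$
mapping to $x$. An automorphism $g$ of $W_n$ therefore induces a map
$x\mapsto \eps(g)x$ on $E$, and this defines a character
$\eps:\Aut(W_n)\to\{\pm1\}$.

\begin{maintheorem}
\label{thm1}
Let $n\geq 3$ and let $G$ be any finite subgroup of $\Aut(W_n)$. Then
$W_n^G$ is filtered Artin-Schelter Gorenstein if and only if $\eps(g)^n=1$
for all $g\in G$. When this holds, $W_n^G$ is also Auslander-Gorenstein and
$\GKdim$-Macaulay.
\end{maintheorem}

For even $n$ the condition is empty, and this is the main theorem of Ceken,
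Palmieri, Wang and Zhang \cite[Theorems 1 and 1.4]{CPWZ2}. They point out
that the Gorenstein question is open for odd $n$, already for finite groups
acting on $W_3$. Theorem \ref{thm1} answers it for all finite groups, and
may be regarded as Watanabe's theorem \cite{Wa} for $W_n$. As far as we
know, the only positive result previously available for odd $n$ is the case
$G\subseteq S_n$. That case is contained in \cite[Theorem 1.3]{CPWZ2} and
rests on work of Jing and Zhang \cite{JZ} and of Kirkman, Kuzmanovich and
Zhang \cite{KKZ}.

The two parities behave very differently. The affine automorphisms of $W_n$
are the maps $\pm\sigma: x_i\mapsto\pm x_{\sigma(i)}$ with $\sigma\in S_n$.
They form a group $S_n\times\{\pm1\}$, on which $\eps$ is the second
projection. For even $n$ there are no other automorphisms
\cite[Theorem 1]{CPWZ1}, so one can pass to the associated graded ring. For
odd $n$, the group $\Aut(W_n)$ contains a free group of rank two
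\cite[Theorem 2]{CPWZ2}, and neither it nor its finite subgroups have been
determined. Our proof avoids this classification problem in two steps.
First, we use a class in cyclic homology to show that \emph{every}
automorphism $g$ multiplies the volume form on the center by $\eps(g)$
[Theorem \ref{thmdet}]. Second, we construct a Gorenstein filtration
directly on the fixed subring, using the structure of quadratic spaces over
polynomial rings [Proposition \ref{profilt}].

One might still hope that $W_n^G$ always has finite injective dimension.
For instance, $W_n^{\{\pm1\}}$ is regular \cite[Proposition 1.8]{CPWZ2},
although for odd $n$ it is not filtered Artin-Schelter Gorenstein by
Theorem \ref{thm1}. The second theorem shows that this hope fails, and says
exactly which affine groups are responsible. For odd $n$, the standard
representation embeds the alternating group $\Alt_n$ in $SO_{n-1}$. Let
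$V^+$ and $V^-$ be the half-spin representations of $\Spin_{n-1}$.

\begin{maintheorem}
\label{thm2}
Let $k$ be algebraically closed, let $n\geq 3$ be odd, and let
$G\subseteq S_n\times\{\pm1\}$ be a subgroup. The following are equivalent.
\begin{enumerate}
\item[(a)] $W_n^G$ has finite injective dimension.
\item[(b)] $W_n^G$ is Auslander-Gorenstein and $\GKdim$-Macaulay.
\item[(c)] Either $G$ contains no element $-\sigma$ with $\sigma$ an
$n$-cycle, or $V^+$ and $V^-$ have the same irreducible constituents
(ignoring multiplicities) over the preimage of $G\cap\Alt_n$ in
$\Spin_{n-1}$.
\end{enumerate}
\end{maintheorem}

It follows that the fixed subring of $S_n\times\{\pm1\}$ has infinite
injective dimension for every odd $n$. The fixed subring of the cyclic group
generated by $-(1\,2\cdots n)$, $n$ odd, has infinite injective dimension
precisely when $n\in\{3,5,7,9\}$.

The introduction to \cite{CPWZ2} also asks, for every $n\geq3$, when $W_n^G$
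is regular, that is, has finite global dimension.

\begin{maintheorem}
\label{thm3}
Let $k$ be algebraically closed, let $n\geq3$, and let $G$ be a finite
subgroup of $\Aut(W_n)$. If $W_n^G$ is regular, then $\eps$ is injective on
$G$; in particular $|G|\leq 2$. The converse holds if
$G\subseteq S_n\times\{\pm1\}$, and hence for all $G$ when $n$ is even.
\end{maintheorem}

Thus the nontrivial affine groups with regular fixed subring are the groups
$\{1,-\sigma\}$ with $\sigma^2=1$. We have not extended Theorem \ref{thm2},
or the converse in Theorem \ref{thm3}, to non-affine groups.

Section \ref{sec4} contains the examples mentioned above and two questions.
There we also show that Theorem \ref{thm1} can fail in positive
characteristic, even for even $n$. This answers the question in
\cite[Remark 1.5(2)]{CPWZ2} negatively.

\section{Proof of Theorem \ref{thm1}}
\label{sec1}

A \emph{filtration} on an algebra $B$ is an exhaustive increasing sequence of
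subspaces $F_i$ with $F_0=k$ and $F_iF_j\subseteq F_{i+j}$. The algebra is
\emph{filtered Artin-Schelter Gorenstein} if $\gr_FB$ is Artin-Schelter
Gorenstein for some filtration $F$. We take the noetherian condition to be
part of the definition of an Artin-Schelter Gorenstein algebra. See
\cite{JZ} for the terms Auslander-Gorenstein and $\GKdim$-Macaulay.

Suppose that $B$ is a finite module over a central polynomial subalgebra
$P=k[\theta_1,\dots,\theta_n]$. Put $\omega_B=\Hom_P(B,P)$. A \emph{lattice}
is a finitely generated $B$-module that is projective over $P$. The first
lemma collects standard facts, valid over any field.

\begin{lemma}
\label{lemhom}
Let $B$ and $P$ be as above.
\begin{enumerate}
\item[(1)] If $B$ is filtered Artin-Schelter Gorenstein, then $B$ is
projective over $P$, and $\omega_B$ is free of rank one over $B$ on each side.
\end{enumerate}
In the remaining parts, assume that $B$ is projective over $P$.
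\begin{enumerate}
\item[(2)] If $\omega_B$ is projective on both sides, then $B$ is
Auslander-Gorenstein and $\GKdim$-Macaulay.
\item[(3)] If $B$ has finite injective dimension on one side, then
$\omega_B$ has finite projective dimension on the other side.
\item[(4)] Let $\fm$ be a maximal ideal of a central subalgebra
$R\supseteq P$, and suppose that $(\omega_B)_\fm$ is a projective right
$B_\fm$-module. If $L$ is a left lattice of finite projective dimension, then
$L_\fm$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The rigid dualizing complex of $B$ is $\RHom_P(B,P)[n]$
\cite[Section 5]{Ye}. By \cite[Proposition 6.18]{YZ}, a filtered
Artin-Schelter Gorenstein algebra has rigid dualizing complex $B^\tau[d]$ for
some automorphism $\tau$ and integer $d$. Rigid dualizing complexes are
unique \cite[Proposition 8.2]{VdB1} and $\omega_B\neq0$. Hence
$\omega_B\cong B^\tau$ and $\Ext^i_P(B,P)=0$ for $i>0$.

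For the other parts, note that $(-)^*=\Hom_P(-,P)$ is an exact duality
between left and right lattices, and that
$\Ext^i_B(M,\omega_B)\cong\Ext^i_P(M,P)$ for every $B$-module $M$.

(2) By duality, each of $B$ and $\omega_B$ is a summand of a finite sum of
copies of the other, on either side. So for finitely generated $M$, the
$P$-modules $\Ext^i_B(M,B)$ and $\Ext^i_P(M,P)$ have the same support.
Therefore $B$ has injective dimension at most $n$, a nonzero $M$ has grade
$n-\dim_PM=n-\GKdim M$, and $\dim_P\Ext^i_B(M,B)\leq n-i$. The last two facts
give the Auslander condition.

(3) Let $d$ be the right injective dimension. For a left lattice $L$ we have
$\Ext^{d+1}_B(\omega_B,L)\cong\Ext^{d+1}_{B^{op}}(L^*,B)=0$. Take $L$ to be a
$(d+1)$st syzygy of $\omega_B$.

(4) Multiplication by some $r\in R\setminus\fm$ on the right module
$\omega_B$ factors through a free module of finite rank. Dually,
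multiplication by $r$ on the left module $B$ factors through a finite sum of
copies of $\omega_B$. Hence $\Ext^i_B(L,B)_\fm=0$ for all $i>0$, which forces
the projective dimension of $L_\fm$ to be zero.
\end{proof}

Through Lemma \ref{lemsmall}, assume that $k$ is algebraically closed of
characteristic zero. Write $A=W_n$. The standard filtration has
$\gr A=k_{-1}[x_1,\dots,x_n]$, the $(-1)$-skew polynomial ring. So $A$ is a
domain of finite global dimension whose units are scalars. The elements
$t_i=2x_i^2-1$ are central. Over $T=k[t_1,\dots,t_n]$, the algebra $A$ is the
Clifford algebra, free of rank $2^n$, associated to the matrix
\[
\Gamma=(x_ix_j+x_jx_i)_{i,j}=(1+\delta_{ij}t_i)_{i,j},\qquad
D:=\det\Gamma=t_1\cdots t_n\Bigl(1+\sum_i t_i^{-1}\Bigr).
\]
Let $Z$ be the center of $A$, and put
\[
z=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(n)}.
\]
Over any field, $z$ is a nonzero multiple of the product of the vectors in
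an orthogonal basis. Diagonalizing $\Gamma$ over the fraction field of $T$,
and noting that $z$ has leading term $x_1\cdots x_n$, we see that $Z=T$ if
$n$ is even, while
\[
Z=T\oplus Tz,\qquad z^2=\kappa D\quad(\kappa\in k^\times)
\]
if $n$ is odd. In both cases $A$ is a maximal Cohen-Macaulay $Z$-module.

Let $X=\Spec Z$. For a closed point $p\in X$ with maximal ideal $\fm_p$, let
$A(p)=A/\fm_pA$. The map $A\to E$ sends $z$ and every $t_i$ to $0$. Its
restriction $Z\to k$ thus defines a point $o\in X$, which is fixed by all
automorphisms of $A$.

\begin{lemma}
\label{lemgeom}
Let $n$ be odd, and let $U\subseteq X$ be the Azumaya locus of $A$.
\begin{enumerate}
\item[(1)] $U$ is the set where $\Gamma$ has corank at most $1$, and
$X\setminus U$ has codimension at least $3$.
\item[(2)] $U$ is smooth, and $\nu=z^{-1}dt_1\wedge\dots\wedge dt_n$
generates $\Omega^n_U$.
\item[(3)] $Z$ is a unique factorization domain.
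\item[(4)] $\Aut(A)$ acts faithfully on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N=2^{(n-1)/2}$, so that $A$ has generic rank $N^2$ over $Z$. If
$\Gamma(p)$ is invertible, then $A(p)$ is one of the two factors of a Clifford
algebra $M_N(k)\times M_N(k)$. If $\Gamma(p)$ has corank $1$, then in its
Clifford algebra $z$ is a unit times a vector spanning the radical of the
form. So $A(p)$ is the Clifford algebra of the nondegenerate quotient, which
is $M_N(k)$. If the corank is larger, all simple $A(p)$-modules have
dimension less than $N$. This identifies $U$.

A vector $(a_i)$ lies in the kernel of $\Gamma(p)$ if and only if
$t_i(p)a_i=-\sum_ja_j$ for all $i$. The kernel has dimension at most $1$ if
no $t_i(p)$ vanishes, and dimension $r-1$ if exactly $r\geq1$ of them vanish.
So at least three of the $t_i$ vanish at each point outside $U$.

(2) This is clear where $z\neq0$. At a point of corank $1$, the adjugate of
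$\Gamma$ is symmetric of rank $1$, so one of its diagonal entries
$\partial D/\partial t_i$ is nonzero. There $z$ and the $t_j$ with $j\neq i$
are local coordinates, and $2z\,dz=\kappa\,dD$ shows that $\nu$ is a
generator.

(3) Write $D=t_nD'+t_1\cdots t_{n-1}$, where $D'$ is the analogue of $D$ in
$t_1,\dots,t_{n-1}$. The polynomial $D'$ is irreducible, being linear in
$t_{n-1}$ with coprime coefficients. In the coordinates $s_i=t_i^{-1}$, the
hypersurface $D'=0$ is birational to the hyperplane $1+\sum s_i=0$. On this
hyperplane $t_1\cdots t_{n-1}$ has a simple pole along $s_1=0$, so it is not
a square. Hence
\[
Z/(D')=k[t_1,\dots,t_n,z]/(D',\,z^2-\kappa t_1\cdots t_{n-1})
\]
is a domain. Since $Z[1/D']=k[t_1,\dots,t_{n-1},z][1/D']$ is factorial,
Nagata's criterion applies.

(4) Suppose that $g$ fixes $Z$ pointwise. The $Z$-module
$\{u\in A: g(a)u=ua \text{ for all }a\in A\}$ is reflexive. By the
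Skolem-Noether theorem it is invertible over $U$, and locally generated there
by units of $A$. By (3) it has a single generator $u$. Then $u$ is a unit over
$U$, hence a unit of the reflexive module $A$ by (1). So $u$ is a scalar and
$g=1$.
\end{proof}

For odd $n$, an invertible function on $U$ is a unit of $Z$, hence a scalar.
Since $U$ is stable under automorphisms, there is a character
$j:\Aut(A)\to k^\times$ with $g(\nu)=j(g)\nu$. It plays the role of the
homological determinant of \cite{JZ}, but it is defined for all
automorphisms. We compute it using Hochschild and cyclic homology, for which
we refer to \cite{Lo}.

Let $C_r=A\otimes(A/k)^{\otimes r}$ be the normalized Hochschild complex,
with Hochschild differential $\hb$ and Connes operator $\cB$. Reduced cyclic
homology $\rHC_r(A)$ is the homology of the complex with terms
$C_r\oplus C_{r-2}\oplus\cdots$ and differential $\hb+\cB$, where $C_0$ is
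replaced by $A/k$. For $1\leq r\leq n$, let
\[
w_r=\sum x_{i_1}\otimes\dots\otimes x_{i_r}\in C_{r-1},
\]
the sum being over all sequences of $r$ distinct indices.

\begin{lemma}
\label{lemHH}
Let $n$ be odd.
\begin{enumerate}
\item[(1)] $1\otimes w_n$ is a Hochschild cycle, and its class
$\gamma\in HH_n(A)$ satisfies $g(\gamma)=j(g)\gamma$ for all $g\in\Aut(A)$.
\item[(2)] The map $\cB:\rHC_{n-1}(A)\to HH_n(A)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\hb(a\otimes w_n)$, the terms that multiply two adjacent $x$'s pair off
to give scalars, which vanish in $A/k$. Since $n$ is odd, what remains is a
sum over $i$ of $ax_i-x_ia$ tensored with the symmetrization of the other
variables. Thus $a\otimes w_n$ is a cycle exactly when $a$ is central. The
same holds over $S=\gr A$.

The algebra $S$ is Koszul, with quadratic dual
$k[\xi_1,\dots,\xi_n]/(\xi_1^2,\dots,\xi_n^2)$. Its Koszul complex has length
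$n$ and top term $S\otimes w_n$. Hence $HH_r(S)=0$ for $r>n$, and $HH_n(S)$
consists of the classes of $a\otimes w_n$ with $a$ central in $S$. The center
of $S$ is generated by the $x_i^2$ and $x_1\cdots x_n$, so it equals $\gr Z$.
Filter the complexes for $A$ by total degree; the associated graded complexes
are those for $S$.

(1) Subtracting leading terms from an arbitrary cycle and using induction on
degree, we get $HH_n(A)=Z\gamma$. Consider the natural $Z$-linear map
\[
\Omega^n_Z\longrightarrow HH_n(Z)\longrightarrow HH_n(A),
\]
which commutes with $\Aut(A)$. Over $U$ the first arrow is an isomorphism, by
the Hochschild-Kostant-Rosenberg theorem. So is the second: the reduced trace
identifies the Hochschild homology of an Azumaya algebra with that of its
center \cite{CW}, and its composite with the map induced by the inclusion of
the center is multiplication by the degree. Therefore $HH_n(A)$ is free on
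$\gamma$, and over $U$ the form $\nu$ maps to an invertible function times
$\gamma$. That function is a scalar, which proves (1).

(2) For a connected graded algebra in characteristic zero, the periodicity
operator vanishes on reduced cyclic homology \cite[Section 4.1]{Lo}. So
$\rHC_{n+1}(S)$ embeds in $HH_{n+2}(S)=0$. Induction on degree gives
$\rHC_{n+1}(A)=0$. Now use Connes' exact sequence
$\rHC_{n+1}(A)\to\rHC_{n-1}(A)\to HH_n(A)$.
\end{proof}

The class $\eta$ in the next proof is suggested by the relation between
cyclic homology and potentials of Calabi-Yau algebras \cite{VdB2}. For $n=3$,
it detects the two critical values of the potential
$x_1x_2x_3+x_1x_3x_2-x_1-x_2-x_3$ on one-dimensional representations.

\begin{theorem}
\label{thmdet}
If $n$ is odd, then $g(\nu)=\eps(g)\nu$ for every $g\in\Aut(W_n)$.
\end{theorem}

\begin{proof}
Let $r$ be odd. All signs in the formula for $\cB w_r$ are positive, so
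$\cB w_r=r\,(1\otimes w_r)$. For $r\geq3$, only the first and last terms of
$\hb$ contribute to $\hb w_r$. In each of them, once the $r-2$ unmultiplied
indices are fixed, we sum $x_ax_b$ over ordered pairs of distinct indices
among the other $n-r+2$, which gives $\binom{n-r+2}{2}$. Hence
\[
\hb w_r=(n-r+2)(n-r+1)\,(1\otimes w_{r-2}).
\]
Define nonzero rational numbers by $c_n=1$ and
\[
(r-2)\,c_{r-2}=-(n-r+2)(n-r+1)\,c_r\qquad(r=n,n-2,\dots,3).
\]
Then $(c_nw_n,c_{n-2}w_{n-2},\dots,c_1w_1)$ is a cycle for $\hb+\cB$. Its
class $\eta\in\rHC_{n-1}(A)$ satisfies $\cB\eta=n\gamma$. By both parts of
Lemma \ref{lemHH}, $g(\eta)=j(g)\eta$.

Projection to the last component gives a map
\[
\rHC_{n-1}(A)\longrightarrow A/(k+[A,A])\longrightarrow E/k
\]
that commutes with $g$. It sends $\eta$ to $c_1nx\neq0$. Since $g$ acts on
$E/k$ as $\eps(g)$, we conclude that $j(g)=\eps(g)$.
\end{proof}

Now fix a finite group $G\subseteq\Aut(A)$ and a Noether normalization
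$P=k[\theta_1,\dots,\theta_n]$ of $R=Z^G$. Put $B=A^G$. For a character
$\chi$ of $G$, let $A_\chi=\{a\in A: g(a)=\chi(g)a\text{ for all }g\in G\}$.
Since $A$ is Cohen-Macaulay, it is projective over $P$, and so are its
summands $B$ and $A_\chi$.

\begin{corollary}
\label{corcan}
Let $n$ be odd. There is a $P$-linear map $\lambda:A\to P$ such that the form
$(a,b)\mapsto\lambda(ab)$ is symmetric and nonsingular, and
$\lambda\circ g=\eps(g)\lambda$ for $g\in G$. The map
$a\mapsto\lambda(a\,\cdot)$ is an isomorphism of $B$-bimodules
$A_\eps\to\omega_B$.
\end{corollary}

\begin{proof}
The reduced trace induces a map $A\to\Hom_Z(A,Z)$ of reflexive modules. It is
an isomorphism over $U$, hence everywhere. Let
$\delta=\nu/(d\theta_1\wedge\dots\wedge d\theta_n)$, and let $\Tr$ be the
trace from the fraction field of $Z$ to that of $P$. As $Z$ is normal and
$\ch k=0$, the different of $Z$ over $P$ is the ramification divisor, which
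is the divisor of $\delta^{-1}$. Thus $\Tr(\delta\,\cdot)$ freely generates
$\Hom_P(Z,P)$. It follows that
\[
\lambda(a)=\Tr(\delta\trd(a))
\]
defines a symmetric nonsingular form. By Theorem \ref{thmdet},
$g(\delta)=\eps(g)\delta$, which gives the transformation rule. Finally,
$\omega_B=\Hom_P(A,P)^G$, and $\lambda(a\,\cdot)$ is invariant exactly when
$a\in A_\eps$.
\end{proof}

Let $\Lambda=A\#G$ be the skew group algebra. Let $e$ and $e_\eps$ be the
idempotents of $kG$ belonging to the trivial character and to $\eps$, so that
$e\Lambda e\cong B$ and $e\Lambda e_\eps\cong A_\eps$. A simple
$\Lambda$-module $M$ is finite dimensional and semisimple over $A$. So
$M=\bigoplus M_p$, where $p$ runs over a $G$-orbit in $X$ and $M_p$ is a
module over $A(p)\#G_p$; here $G_p$ is the stabilizer of $p$. We say that $M$
lies \emph{over} these points, and over their common image in $\Spec R$. Note
that $eM\cong M_p^{G_p}$.

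Call the action \emph{small} if $\Lambda e\Lambda$ and $\Lambda$ agree at
every prime of $P$ of height at most one. Equivalently, $eM\neq0$ for every
simple $M$ lying over a point outside some closed subset of codimension at
least two. In the language of Bao, He and Zhang \cite{BHZ}, the action has
pertinency at least two. For $G\subseteq S_n$, the next lemma is due to
Gaddis, Kirkman, Moore and Won \cite{GKMW}.

\begin{lemma}
\label{lemsmall}
If $n$ is odd, then the action of every finite group $G\subseteq\Aut(A)$ is
small.
\end{lemma}

\begin{proof}
By Lemma \ref{lemgeom}(4), the points with nontrivial stabilizer form a
proper closed subset of $X$. So it suffices to consider a general point $p$
of a prime divisor $Y$ that is fixed pointwise by a nontrivial element of
$G$. We may assume that $p\in U$, that $Y$ is smooth at $p$, and that $G_p$
fixes $Y$ pointwise. By Lemma \ref{lemgeom}(3), the ideal of $Y$ is generated
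by some $f\in Z$.

The group $G_p$ acts faithfully on the cotangent space of $X$ at $p$, and
trivially on that of $Y$. Its determinant on the former is $\eps$, by
Theorem \ref{thmdet}. Hence $G_p=\{1,g\}$ with $\eps(g)=-1$ and $g(f)=-f$.

The image of $f$ in $E$ is a scalar that $g$ negates, so it is zero. Thus $E$
is a quotient of $A/fA$, and $g$ acts nontrivially on $A/fA$. The latter is a
maximal Cohen-Macaulay module over the domain $Z/fZ$, hence torsion-free.
Since $p$ is general, $g$ acts nontrivially on $A(p)$.

If $M$ is a simple module over $p$ with $eM=0$, then $g$ acts as $-1$ on
$M_p$, so $g(a)-a$ annihilates $M_p$ for all $a$. This is impossible, because
the simple algebra $A(p)$ acts faithfully on $M_p$.
\end{proof}

It remains to produce a filtration. We use the following theorem of Suslin
and Kopeiko \cite{SK}; see also Ojanguren \cite{Oj}. \emph{Let $P$ be a
polynomial ring over a field $k$ with $\ch k\neq2$, and let $Q$ be a finitely
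generated projective $P$-module with a nonsingular symmetric bilinear form.
If $Q$ contains an orthogonal sum of two hyperbolic planes, then $Q$ has a
basis whose Gram matrix has entries in $k$.}

\begin{proposition}
\label{profilt}
Let $k$ be any field with $\ch k\neq2$. Let $B$ be an algebra that is finitely
generated and projective over a central polynomial subalgebra
$P=k[\theta_1,\dots,\theta_n]$, $n\geq1$. Suppose that $\lambda:B\to P$ is
$P$-linear and that the form $\lambda(ab)$ is symmetric and nonsingular. Then
$B$ has a filtration whose associated graded ring is a finitely generated
commutative Gorenstein algebra. In particular, $B$ is filtered Artin-Schelter
Gorenstein.
\end{proposition}

\begin{proof}
We first shrink $P$. Put $\theta=\theta_1$, choose $d$ with
$d>5+\deg\lambda(1)$ and $d>5$, and let
$P'=k[\theta^d,\theta_2,\dots,\theta_n]$. Then $P$ has $P'$-basis
$1,\theta,\dots,\theta^{d-1}$. The coefficient of $\theta^{d-1}$ is a map
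$\mu:P\to P'$ that freely generates $\Hom_{P'}(P,P')$. So
$\lambda'=\mu\lambda$ defines a nonsingular symmetric form on $B$ over $P'$,
and $\lambda'(\theta^i)=0$ for $0\leq i\leq4$.

Since $P$ is a $P$-module summand of $B$, the elements $1,\theta,\theta^2$
span a totally isotropic $P'$-summand of rank three. They can therefore be
completed to three mutually orthogonal hyperbolic pairs. Let $(1,b_\infty)$
be the first pair. By the theorem quoted above, its orthogonal complement has
a basis $b_1,\dots,b_r$ with $\beta_{ij}:=\lambda'(b_ib_j)\in k$. Put
$b_0=1$. In the $P'$-basis $b_0,b_1,\dots,b_r,b_\infty$ of $B$, the map
$\lambda'$ is the coefficient of $b_\infty$.

Give the variables of $P'$ degree $1$. Choose a positive integer $\ell$
larger than the degrees of all structure constants of $B$ in this basis, and
set
\[
\deg b_0=0,\qquad \deg b_i=\ell\quad(1\leq i\leq r),\qquad\deg b_\infty=2\ell.
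\]
Let $F_s$ be the span of the products $ub_i$, with $u$ a monomial of $P'$ and
$\deg u+\deg b_i\leq s$. For $1\leq i,j\leq r$ we have
\[
b_ib_j\in\beta_{ij}b_\infty+F_{2\ell-1},\qquad
b_ib_\infty,\ b_\infty b_i,\ b_\infty^2\in F_{3\ell-1}.
\]
Hence $F$ is a filtration, and $\gr_FB=P'\otimes J$. Here $J$ has basis
$1,b_1,\dots,b_r,b_\infty$, with $b_ib_j=\beta_{ij}b_\infty$ and all other
products of positive degree elements zero. The matrix $(\beta_{ij})$ is
symmetric and invertible, so $J$ is commutative with one-dimensional socle.
Thus $P'\otimes J$ is Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For even $n$, the assertion is \cite[Theorem 1.4]{CPWZ2}. Let $n$ be odd and
let $k$ be any field of characteristic zero. We can choose $P$ over $k$. The
map $\lambda$ is then defined over $k$, and Corollary \ref{corcan} holds over
$k$ because it holds after extending scalars.

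If $\eps$ is trivial on $G$, then $A_\eps=B$, so $\lambda$ restricts to a
nonsingular symmetric form on $B$. Proposition \ref{profilt} and Lemma
\ref{lemhom}(2) give all the stated properties.

Conversely, suppose that $B$ is filtered Artin-Schelter Gorenstein. By Lemma
\ref{lemhom}(1) and Corollary \ref{corcan}, $A_\eps=Bu$ for some $u\neq0$.
This persists under field extension, so we may assume that $k$ is
algebraically closed. We have
\[
\Lambda e_\eps=Ae_\eps,\qquad \Lambda e\Lambda e_\eps=AA_\eps e_\eps=Aue_\eps.
\]
By Lemma \ref{lemsmall}, $A/Au$ vanishes at all primes of $P$ of height at
most one. So the determinant of right multiplication by $u$ on the projective
$P$-module $A$ lies in no such prime, and is a unit. Therefore $u$ is a unit
of $A$, hence a scalar. Since $u\in A_\eps$, the character $\eps$ is trivial
on $G$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
\label{sec2}

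In this section and the next, $k$ is algebraically closed of characteristic
zero. The first lemma is a form of the usual proof of Auslander's theorem
(compare \cite{BHZ,GKMW}). Neither it nor the definitions before Lemma
\ref{lemsmall} use anything special about $W_n$. They apply to any algebra
$A$ that is finitely generated and projective over a central polynomial
subalgebra $P$, any finite group $G$ of $P$-algebra automorphisms, and any
character $\eps:G\to\{\pm1\}$.

Call a maximal ideal $\fm$ of $R$ \emph{balanced} if, for every simple
$\Lambda$-module $M$ over $\fm$, we have $eM\neq0$ if and only if
$e_\eps M\neq0$.

\begin{lemma}
\label{lemproj}
Suppose that the action is small, and let $\fm$ be a maximal ideal of $R$.
\begin{enumerate}
\item[(1)] Let $f\in kG$ be an idempotent. The left $B_\fm$-module
$(e\Lambda f)_\fm$ is projective if and only if every simple $M$ over $\fm$
with $fM\neq0$ has $eM\neq0$.
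\item[(2)] $(A_\eps)_\fm$ is projective as a left $B_\fm$-module if and only
if $\fm$ is balanced. The same holds on the right.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For finitely generated projective $\Lambda$-modules $Q$ and $Q'$, the map
$\Hom_\Lambda(Q,Q')\to\Hom_B(eQ,eQ')$ is a map of reflexive $P$-modules. By
smallness and Morita theory it is an isomorphism in codimension one, so it is
an isomorphism. This remains true after localizing at $\fm$. Hence
$(e\Lambda f)_\fm$ is projective if and only if $(\Lambda f)_\fm$ is a summand
of a finite sum of copies of $(\Lambda e)_\fm$. That happens if and only if
$(\Lambda f/\Lambda e\Lambda f)_\fm=0$, which is the stated condition.

(2) Take $f=e_\eps$. Twisting $M$ by $\eps$ interchanges $eM$ and $e_\eps M$,
so the condition in (1) says that $\fm$ is balanced. The simple right modules
are the $k$-duals of the simple left modules, so the condition is the same on
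the right.
\end{proof}

We return to $A=W_n$. For $\fm$ and $M$ as above,
\begin{equation}
\label{eqtr}
\dim eM-\dim e_\eps M=\frac2{|G|}\sum_{\eps(g)=-1}\tr(g|M),\qquad
\tr(g|M)=\sum_{gp=p}\tr(g|M_p).
\end{equation}

\begin{lemma}
\label{lemtrace}
Let $n\geq3$, $G\subseteq S_n\times\{\pm1\}$, $p\in X$ and $g\in G_p$. In each
of the following cases, $g$ has trace zero on every finite dimensional
$A(p)\#G_p$-module.
\begin{enumerate}
\item[(1)] $g=-\sigma$ and $\sigma$ is not an $n$-cycle.
\item[(2)] $g=-\sigma$ and $\sum_it_i(p)\neq-n^2$.
\item[(3)] $g=(i\,j)$ and $t_i(p)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g(u)=-u$, then $\tr(guv)=-\tr(ugv)=-\tr(gvu)$ for every $v$. So it
suffices to find such $u$ and $v$ with $uv+vu$ a nonzero scalar in $A(p)$. In
case (1), let $O$ be an orbit of $\sigma$, and take $u=\sum_{i\in O}x_i$ and
$v=x_l$ with $l\notin O$; then $uv+vu=|O|$. In case (2), take
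$u=v=\sum_ix_i$; then $2u^2=n^2+\sum_it_i$. In case (3), take $u=v=x_i-x_j$;
then $2u^2=t_i+t_j$, and $t_i(p)=t_j(p)$.
\end{proof}

For the rest of this section, $n$ is odd and $G\subseteq S_n\times\{\pm1\}$.
Let $q\in X$ be the point $t_1=\dots=t_n=-n$, $z=0$. It is fixed by $G$. Let
$\fm_0$ be its image in $\Spec R$. The kernel of $\Gamma(q)$ is spanned by
$(1,\dots,1)$. So $q\in U$, and $C:=A(q)$ is the Clifford algebra of the
nondegenerate space $L$ spanned by the $x_i-x_j$. This space is the standard
representation of $S_n$, and it has even dimension $n-1$.

Write $C=\End(V)$, and let $v\in C$ be the product of an orthogonal basis of
$L$, scaled so that $v^2=1$. The eigenspaces of $v$ on $V$ are the half-spin
representations $V^\pm$. The element $v$ anticommutes with $L$, and
$(\pm\sigma)(v)=\sgn(\sigma)v$.

\begin{lemma}
\label{lemspin}
Suppose that $G=H\times\{\pm1\}$ with $H\subseteq S_n$. Then $\fm_0$ is
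balanced if and only if $V^+$ and $V^-$ have the same irreducible
constituents over the preimage of $H\cap\Alt_n$ in $\Spin(L)$.
\end{lemma}

\begin{proof}
Let $\widetilde G$ be the group of pairs $(g,u)\in G\times C^\times$ such that
$u$ induces $g$ on $C$ by conjugation. It is a central extension of $G$ by
$k^\times$, and it acts on $V$. We consider only those of its modules on
which $k^\times$ acts by scalar multiplication. The simple $C\#G$-modules are
the spaces $M=\Hom_k(I,V)$, with $I$ an irreducible $\widetilde G$-module,
and
\[
eM=\Hom_{\widetilde G}(I,V),\qquad e_\eps M=\Hom_{\widetilde G}(I,V\otimes\eps).
\]
So $\fm_0$ is balanced if and only if $V$ and $V\otimes\eps$ have the same
irreducible constituents.

Let $\widetilde H$ be the preimage of $H\cap\Alt_n$ in $\widetilde G$. It is
generated by $k^\times$ and the spin preimage, and it commutes with the
involution $\tilde v=(-1,v)$. The $(\pm1)$-eigenspace of $\tilde v$ is the
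$\widetilde H$-module $V^\pm$ in $V$, and is $V^\mp$ in $V\otimes\eps$. If
$H\subseteq\Alt_n$, then $\widetilde G=\widetilde H\times\langle\tilde
v\rangle$, and the assertion follows. Otherwise
$\widetilde H\times\langle\tilde v\rangle$ has index two, and the lifts of odd
permutations anticommute with $\tilde v$. Then taking the $(+1)$-eigenspace
of $\tilde v$ is an equivalence from $\widetilde G$-modules to
$\widetilde H$-modules, and the assertion follows again.
\end{proof}

A lattice of finite projective dimension need not be projective in general.
The next proposition supplies the additional argument needed at $q$.

\begin{proposition}
\label{prolocal}
Suppose that $G=H\times\{\pm1\}$. If $A_\eps$ has finite projective dimension
over $B$ on one side, then $\fm_0$ is balanced.
\end{proposition}

\begin{proof}
We treat left modules; the other side is the same. Let $W\subseteq\fm_q$ be
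the span of the $t_i-t_j$. At $q$, the differential $dD$ is a nonzero multiple
of $\sum dt_i$. So the $G$-stable space $W\oplus kz$ maps isomorphically onto
$\fm_q/\fm_q^2$, and the completion of $Z$ at $q$ is
$\widehat Z=k[[W\oplus kz]]$.

Let $\widehat A=A\otimes_Z\widehat Z$. The surjection $\widehat A\to C$ has a
$G$-equivariant algebra section. Indeed, one lifts successively modulo powers
of $\fm_q$; since $|G|$ is invertible, the obstructions lie in the
$G$-invariants of second Hochschild cohomology groups of the matrix algebra
$C$, and these vanish. By Nakayama's lemma and a comparison of ranks,
$\widehat A\cong C\otimes\widehat Z$ equivariantly. Thus $\widehat A$ is the
completion of the graded algebra
\[
A'=A''\otimes k[z],\qquad\text{where } A''=C\otimes\Sym(W),
\]
with the diagonal action of $G$. Put $B'=(A')^G$ and $B''=(A'')^G$.

Since $q$ is the only point over $\fm_0$, the $\fm_0$-adic completions of $B$
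and $A_\eps$ are the completions of $B'$ and $A'_\eps$. Completion is exact,
and takes a minimal graded resolution to a minimal resolution. So $A'_\eps$
has finite projective dimension over $B'$. Choose its minimal resolution to be
graded also by the degree in $z$. All terms are generated in nonnegative
$z$-degrees, so the part of $z$-degree zero is a finite projective resolution
of $A''_\eps$ over $B''$.

We claim that $A''_\eps$ is projective. Let $P''=\Sym(W)^{S_n}$, a polynomial
ring, and let $\Delta=\prod_{i<j}(t_i-t_j)$. The map
\[
\lambda'':A''\to P'',\qquad
c\otimes f\mapsto\tr(c)\,\Delta^{-1}\sum_{\sigma\in S_n}\sgn(\sigma)\sigma(f),
\]
defines a nonsingular symmetric form, since $\Delta$ generates the different
of $\Sym(W)$ over $P''$. Also
$\lambda''\circ(\pm\sigma)=\sgn(\sigma)\lambda''$. As in Corollary
\ref{corcan}, it follows that
\[
\omega_{B''}\cong A''_{\sgn}=vB''=B''v,
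\]
which is free on each side. The claim now follows from Lemma
\ref{lemhom}(4).

Finally, the action on $A''$ is small. Outside a subset of codimension two in
$\Spec\Sym(W)$, each stabilizer is contained in a group
$\langle(i\,j)\rangle\times\{\pm1\}$. Every fiber of $A''$ is $C=A(q)$. By
Lemma \ref{lemtrace}(1,3), all nonidentity elements of such a stabilizer have
trace zero on the relevant modules, so these modules have nonzero invariants.

Now apply Lemma \ref{lemproj}(2) to $A''$ at the irrelevant maximal ideal. The
simple modules over that ideal are the simple $C\#G$-modules, which are also
the simple $\Lambda$-modules over $\fm_0$. Hence $\fm_0$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $G$ contains $-\sigma$ for an $n$-cycle $\sigma$, then it contains
$(-\sigma)^n=-1$, so it has the form $H\times\{\pm1\}$.

(c)$\Rightarrow$(b). Suppose that $g=-\sigma$ fixes $p$ and has nonzero trace
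on some $M_p$. By Lemma \ref{lemtrace}(1,2), $\sigma$ is an $n$-cycle and
$\sum t_i(p)=-n^2$. The $t_i(p)$ are then all equal, so $p=q$. By
\eqref{eqtr}, every maximal ideal other than $\fm_0$ is balanced, and so is
$\fm_0$ if $G$ contains no such element. If $G$ does contain one, then
$\fm_0$ is balanced by (c) and Lemma \ref{lemspin}. By Corollary
\ref{corcan} and Lemmas \ref{lemsmall} and \ref{lemproj}(2), $\omega_B$ is
projective on both sides. Now apply Lemma \ref{lemhom}(2).

(b)$\Rightarrow$(a). This is part of the definition.

(a)$\Rightarrow$(c). We may assume that $G=H\times\{\pm1\}$. By Lemma
\ref{lemhom}(3), $A_\eps\cong\omega_B$ has finite projective dimension. Apply
Proposition \ref{prolocal} and Lemma \ref{lemspin}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}
\label{sec3}

Here $n\geq3$ has either parity.

\begin{lemma}
\label{lemeven}
The action of every finite group $G\subseteq\Aut(A)$ is small.
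\end{lemma}

\begin{proof}
By Lemma \ref{lemsmall} we may assume that $n$ is even. Then
$G\subseteq S_n\times\{\pm1\}$ and $X=\Spec T$. Outside a subset of codimension
two, either $G_p\subseteq\{\pm1\}$, or
$G_p\subseteq\langle(i\,j)\rangle\times\{\pm1\}$ with $t_i(p)\neq0$. By Lemma
\ref{lemtrace}(1,3), $\dim M_p^{G_p}=\dim M_p/|G_p|>0$ for every simple $M$
over such a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\fm$ be the image in $\Spec R$ of the $G$-fixed point $o$. The matrix
$\Gamma(o)$ has rank one, with radical spanned by the $x_i-x_j$. So $A(o)$
modulo its Jacobson radical is $E\cong k\times k$, and the simple
$\Lambda$-modules over $\fm$ are the simple $E\#G$-modules.

We first check that $(\omega_B)_\fm$ is projective on the right. For even $n$
this follows from Theorem \ref{thm1} and Lemma \ref{lemhom}(1). For odd $n$,
an element $g$ with $\eps(g)=-1$ interchanges the two primitive idempotents of
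$E$, so it has trace zero on every finite dimensional $E\#G$-module. By
\eqref{eqtr}, $\fm$ is balanced, and Corollary \ref{corcan} and Lemma
\ref{lemproj}(2) apply.

Suppose that $B$ is regular. By Lemma \ref{lemhom}(4), the lattice $e\Lambda$
is projective at $\fm$. By Lemmas \ref{lemeven} and \ref{lemproj}(1) with
$f=1$, every simple $E\#G$-module has nonzero invariants. Let
$G_0=G\cap\ker\eps$, which acts trivially on $E$. If $G_0\neq1$, let $\rho$ be
a nontrivial irreducible representation of $G_0$, and let $E$ act on it
through one of its two characters. The $E\#G$-module induced from this
$E\#G_0$-module has invariants $\rho^{G_0}=0$, and so its simple quotients
have no invariants. This contradiction shows that $G_0=1$.

Conversely, let $G\subseteq S_n\times\{\pm1\}$ be nontrivial with $\eps$
injective on $G$. Then $G=\{1,-\sigma\}$ with $\sigma^2=1$, and $\sigma$ is
not an $n$-cycle. By Lemma \ref{lemtrace}(1), $-\sigma$ has trace zero on
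every simple $\Lambda$-module, so no such module is killed by $e$. Hence
$\Lambda e\Lambda=\Lambda$. Thus $B$ is Morita equivalent to $\Lambda$, which
has the same global dimension as $A$.
\end{proof}

\section{Examples and Questions}
\label{sec4}

In the first two examples, $k$ is algebraically closed of characteristic zero
and $n=2m+1\geq3$. We use the notation introduced before Lemma \ref{lemspin}.

\begin{example}
\label{exfull}
Let $G$ be $\Alt_n\times\{\pm1\}$ or $S_n\times\{\pm1\}$. A product of an even
number of vectors $x_i-x_j$ in $C$ is a scalar multiple of a lift of an even
permutation to $\Spin(L)$. These products span the even Clifford algebra
$\End(V^+)\times\End(V^-)$. So $V^+$ and $V^-$ are irreducible and
inequivalent over the preimage of $\Alt_n$, as is well known. By Theorem
\ref{thm2}, $W_n^G$ has infinite injective dimension. For $n=3$, these two
groups are the only affine groups with this property.
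\end{example}

\begin{example}
\label{excyclic}
Let $G$ be generated by $-\sigma$, with $\sigma$ an $n$-cycle. We claim that
$W_n^G$ has finite injective dimension if and only if $n\geq11$.

Let $\zeta$ be a primitive $n$th root of unity. The eigenvectors of $\sigma$
in $L$ with eigenvalues $\zeta,\dots,\zeta^m$ span a maximal isotropic
subspace $L_0$. The spaces $V^\pm$ are the even and odd parts of
$\bigwedge L_0$, on which a lift of $\sigma$ acts as a scalar multiple of
$\bigwedge\sigma$. So condition (c) of Theorem \ref{thm2} says that the
subsets of $\{1,\dots,m\}$ of even size and those of odd size produce the same
set of sums modulo $n$.

For $n=3$ the residue $1$ comes only from a subset of odd size, and for
$n=5,7,9$ the same is true of the residue $2$. Now let $m\geq5$. Subsets of
sizes $2$ and $4$ give all sums in $[3,2m-1]\cup[10,4m-6]$. Subsets of sizes
$1$ and $3$ give all sums in $[1,m]\cup[6,3m-3]$. Each of these sets contains
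$2m+1$ consecutive integers, which proves the claim.

For $n\geq11$, then, $W_n^G$ is Auslander-Gorenstein and $\GKdim$-Macaulay,
but is neither regular nor filtered Artin-Schelter Gorenstein.
\end{example}

The last example concerns \cite[Remark 1.5(2)]{CPWZ2}.

\begin{example}
\label{exmod}
Let $\ch k=p\geq5$, let $n>p$ be even, and let $G\subseteq S_n$ be generated by
a $p$-cycle. Then $W_n^G$ is not filtered Artin-Schelter Gorenstein.

To see this, note that $A=W_n$ is still free of rank $2^n$ over $T$. The trace
of left multiplication, divided by $2^n$, is a $T$-linear and $G$-equivariant
retraction $A\to T$. So $T^G$ is a direct summand of $A^G$ over the polynomial
ring $P=T^{S_n}$. By a theorem of Ellingsrud and Skjelbred \cite{ES}, the
invariant ring of a cyclic $p$-group acting linearly on $k^n$ has depth
$\min(n,d+2)$, where $d$ is the dimension of the fixed subspace. Here this
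depth is $n-p+3<n$. Hence $A^G$ is not projective over $P$, and Lemma
\ref{lemhom}(1) applies.
\end{example}

A positive answer to the first question below would extend Theorems
\ref{thm2} and \ref{thm3} to all finite groups. Theorem \ref{thm1} does not
depend on it.

\begin{question}
For odd $n$, is every finite subgroup of $\Aut(W_n)$ conjugate to a subgroup
of $S_n\times\{\pm1\}$?
\end{question}

Our proof of Theorem \ref{thmdet} uses characteristic zero in an essential
way.

\begin{question}
Does Theorem \ref{thm1} hold for odd $n$ when $\ch k$ is positive and does not
divide $2|G|$?
\end{question}

\begin{thebibliography}{CPWZ2}

\bibitem[BHZ]{BHZ}
Y.-H. Bao, J.-W. He and J.J. Zhang,
Pertinency of Hopf actions and quotient categories of Cohen-Macaulay algebras,
J. Noncommut. Geom. {\bf 13} (2019), 667--710.

\bibitem[CPWZ1]{CPWZ1}
S. Ceken, J.H. Palmieri, Y.-H. Wang and J.J. Zhang,
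The discriminant controls automorphism groups of noncommutative algebras,
Adv. Math. {\bf 269} (2015), 551--584.

\bibitem[CPWZ2]{CPWZ2}
S. Ceken, J.H. Palmieri, Y.-H. Wang and J.J. Zhang,
Invariant theory for quantum Weyl algebras under finite group action,
arXiv:1501.07881.

\bibitem[CW]{CW}
G. Corti\~nas and C. Weibel,
Homology of Azumaya algebras,
Proc. Amer. Math. Soc. {\bf 121} (1994), 53--55.

\bibitem[ES]{ES}
G. Ellingsrud and T. Skjelbred,
Profondeur d'anneaux d'invariants en caract\'eristique $p$,
Compositio Math. {\bf 41} (1980), 233--244.

\bibitem[GKMW]{GKMW}
J. Gaddis, E. Kirkman, W.F. Moore and R. Won,
Auslander's Theorem for permutation actions on noncommutative algebras,
Proc. Amer. Math. Soc. {\bf 147} (2019), 1881--1896.

\bibitem[JZ]{JZ}
N. Jing and J.J. Zhang,
Gorensteinness of invariant subrings of quantum algebras,
J. Algebra {\bf 221} (1999), 669--691.

\bibitem[KKZ]{KKZ}
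E. Kirkman, J. Kuzmanovich and J.J. Zhang,
Invariants of $(-1)$-skew polynomial rings under permutation representations,
Contemp. Math. {\bf 623} (2014), 155--192.

\bibitem[Lo]{Lo}
J.-L. Loday,
\emph{Cyclic homology}, second edition,
Grundlehren Math. Wiss. {\bf 301}, Springer, Berlin, 1998.

\bibitem[Oj]{Oj}
M. Ojanguren,
Formes quadratiques sur les alg\`ebres de polyn\^omes,
C. R. Acad. Sci. Paris S\'er. A {\bf 287} (1978), 695--698.

\bibitem[SK]{SK}
A.A. Suslin and V.I. Kopeiko,
Quadratic modules and the orthogonal group over polynomial rings,
Zap. Nauchn. Sem. LOMI {\bf 71} (1977), 216--250.

\bibitem[VdB1]{VdB1}
M. Van den Bergh,
Existence theorems for dualizing complexes over non-commutative graded and
filtered rings,
J. Algebra {\bf 195} (1997), 662--679.

\bibitem[VdB2]{VdB2}
M. Van den Bergh,
Calabi-Yau algebras and superpotentials,
Selecta Math. (N.S.) {\bf 21} (2015), 555--603.

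\bibitem[Wa]{Wa}
K. Watanabe,
Certain invariant subrings are Gorenstein I, II,
Osaka J. Math. {\bf 11} (1974), 1--8, 379--388.

\bibitem[Ye]{Ye}
A. Yekutieli,
Dualizing complexes, Morita equivalence and the derived Picard group of a ring,
J. London Math. Soc. (2) {\bf 60} (1999), 723--746.

\bibitem[YZ]{YZ}
A. Yekutieli and J.J. Zhang,
Rings with Auslander dualizing complexes,
J. Algebra {\bf 213} (1999), 1--51.

\end{thebibliography}
\end{document}
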